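\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Optimal Bounds for Polynomial and Rational Solutions\\ of Holonomic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\k{{\bf k}}
\def\C{{\bf C}}
\def\qed{\hfill$\Box$\bigbreak}
\def\pf{\noindent\textbf{Proof}: }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}
\maketitle

\section{Introduction}

To find the rational solutions of a linear ordinary differential equation,
one bounds their degrees and pole orders by indicial equations and then solves
a linear system. The bounds depend on the size of the coefficients, as the
equation $xu'=Hu$ shows. Estimates in terms of the degree and the height of the
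equation are reviewed in \cite{BRS}.

For holonomic systems, Oaku, Takayama and Tsai proved that the pole order along
an irreducible hypersurface $f=0$ is at most $r+1$, where $r$ is the largest
integer root of a $b$-function at a generic point of $f=0$
\cite[Theorems 3.1 and 3.2]{OTT}. They bounded the degree of polynomial
solutions by a root of another $b$-function. Further algorithms appear in
\cite{TW}, \cite{LST}, \cite{BCEW}. In these methods the bounds are the output
of a computation, and their size is not known in advance.

The closest a priori estimate is due to Grigoriev \cite{G}. For a system of
finite rank and degree $d$ in $n$ variables and $\ell$ unknowns, he showed that
each unknown satisfies an ordinary differential equation of degree at most
$(4n^2\ell d)^{2\cdot4^{n-1}}$. Related degree bounds are in \cite{CG},
\cite{AL}, \cite{Ko}, and heights of ordinary operators are studied in
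\cite{Ka}. A triply exponential bound for rational solutions can be extracted
from \cite{G}, with an exponent of order at least $4^n$ where we shall have
$2^n$. We know of no earlier lower bound of this kind.

This paper determines how large the solutions can be. Let
$\k=\overline{\bf Q}\subset\C$ and
$$D=\k\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle .$$
Let $\ell\ge1$ and $d,H\ge2$ be integers. A \emph{system of size} $(\ell,d,H)$
is a module $M=D^\ell/(Dg_1+\cdots+Dg_s)$ such that the entries
$\sum c_{\alpha\beta}x^\alpha\partial^\beta$ of the $g_j$ have total degree at
most $d$, and the vector formed by $1$ and all the $c_{\alpha\beta}$ has
logarithmic Weil height at most $\log H$. For integer coefficients this means
$|c_{\alpha\beta}|\le H$. Put
$$\delta=\ell d,\qquad \Lambda=\log\delta+\frac{\log H}{d}.$$
The degree of a rational function is the larger of the degrees of its numerator
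and denominator in lowest terms. Let $P$, respectively $R$, be the largest
degree of a component of a polynomial, respectively rational, solution of a
holonomic system of size $(\ell,d,H)$. We prove, with an absolute constant $C$,
that
\begin{equation}\label{main}
\begin{array}{rcccl}
(n^{-C}\delta)^{2^{n-1}}\Lambda&\le&\log P&\le&(Cn\delta)^{2^{n-1}}\Lambda,\\[4pt]
(n^{-C}\delta)^{2^{n}}\Lambda&\le&\log R&\le&(Cn\delta)^{2^{n}}\Lambda .
\end{array}
\end{equation}
The upper bounds hold for all parameters. The lower bounds hold for $n\ge2$
whenever $\ell\ge n^C$ or $\log H\ge n^C\log d$. The largest pole order obeys
the same two bounds as $R$. In particular, for holonomic ideals in a fixed
number $n\ge2$ of variables and $H$ at least a fixed power of $d$,
$$\log P\asymp d^{\,2^{n-1}-1}(\log H+d\log d),\qquad
\log R\asymp d^{\,2^{n}-1}(\log H+d\log d).$$
We do not determine the order of $\log P$ and $\log R$ when both $\ell$ and $H$
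are below the stated thresholds; see Remark \ref{words}.

Sections 2 and 3 contain the upper bounds. They need only that $M$ has finite
rank, that is, $\dim_{\k(x)}\k(x)\otimes_{\k[x]}M<\infty$. Some such hypothesis
is necessary, since the existence of polynomial solutions is undecidable for
general systems \cite{AP}. We also bound the height of every root of the
$b$-function used in \cite[Theorem 3.2]{OTT}. The method is the elimination of
Hermann \cite{He}, in the noncommutative form of \cite{G}, combined with
Siegel's lemma.

Section 4 contains the lower bounds. We start from an ordinary equation and
take a square root of its degree each time a variable is added. This follows
the repeated squaring idea of Mayr and Meyer \cite{MM}, but here every step has
to preserve holonomicity and a rational solution.

All implied constants in this paper are absolute. We write
$[\nu]_j=\nu(\nu-1)\cdots(\nu-j+1)$.

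\section{Polynomial solutions by elimination}

For a nonzero vector $v$ over $\k$, let $h(v)$ be the absolute logarithmic Weil
height of the corresponding projective point. The height of an operator or a
polynomial is that of its coefficient vector. For $\xi\in\k$ put
$h(\xi)=h(1,\xi)$, so that $h(\xi)=\log|\xi|$ for a nonzero integer. We use
three elementary facts (see \cite[Chapter 1]{BG}).
\begin{itemize}
\item[(H1)] If each coordinate of $v'\ne0$ is an integer linear form in the
coordinates of $v$, with sum of absolute values of coefficients at most $K$,
then $h(v')\le h(v)+\log K$.
\item[(H2)] The vector $(v_i\xi^e)_{i,\,0\le e\le t}$ has height
$h(v)+t\,h(\xi)$.
\item[(H3)] A root of a nonzero polynomial $g$ in one variable has height at
most $h(g)+\log2$.
\end{itemize}
We also use the absolute Siegel lemma of Zhang and David--Philippon
\cite[Lemme 4.7]{DP}. Together with Hadamard's inequality it gives the
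following statement, which for integer coefficients is the classical lemma.

\begin{lemma}\label{siegel}
Let $1\le V<U$. A system of $V$ homogeneous linear equations over $\k$ in $U$
unknowns, each of height at most $h$, has a nonzero solution over $\k$ of
height at most $\frac{U}{U-V}(h+\log U)$.
\end{lemma}

Let $Q$ be a skew field of characteristic zero with $c\ge1$ commuting
derivations, and let ${\cal R}=Q\langle\partial_1,\dots,\partial_c\rangle$ be
the ring of differential operators over $Q$. Its graded ring for the order
filtration is a polynomial ring over $Q$ in central variables. Hence ${\cal R}$
is a Noetherian domain and has a skew field of fractions, over which ranks are
taken. The next counting argument is taken from \cite[\S1]{G}.

\begin{lemma}\label{kernel}
A $(q+1)\times q$ matrix over ${\cal R}$ with entries of order at most $d$ has
a nonzero left kernel vector of order at most $2cqd$. The same holds for the
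right kernel of a $q\times(q+1)$ matrix.
\end{lemma}

\pf We may assume $q\ge1$. The operators of order at most $t$ form a space of
dimension $\binom{t+c}{c}$ over $Q$, on either side. For $t=2cqd$ we have
$$\binom{t+d+c}{c}\Big/\binom{t+c}{c}\le(1+d/t)^c\le e^{1/(2q)}<\frac{q+1}{q}.$$
So multiplication by the matrix is not injective on vectors of order at most
$t$. \qed

In the following elimination step, the order of the given vectors does not
increase. This is what produces the right exponent.

\begin{lemma}\label{hermann}
Let $v,v_1,\dots,v_s\in{\cal R}^q$ have order at most $d$, and suppose that
$v\in\sum{\cal R}v_j$. There are integers $0\le\lambda_i\le2csqd$ such that
$$v\in\sum_{j=1}^s\ \sum_{e=0}^{5cqd}{\cal R}'\,\partial_c^ev_j,\qquad
{\cal R}'=Q\langle\partial_1-\lambda_1\partial_c,\dots,
\partial_{c-1}-\lambda_{c-1}\partial_c\rangle .$$
Expanded in powers of $\partial_c$ with coefficients on the left, $v$ and these
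$\partial_c^ev_j$ become vectors over ${\cal R}'$ of length at most $7cq^2d$
and order at most $d$.
\end{lemma}

\pf Let $v_1,\dots,v_r$ be a maximal independent subfamily, so $r\le q$. Choose
$r$ columns in which these rows form a nonsingular matrix. For $j>r$, apply
Lemma \ref{kernel} to the rows $v_1,\dots,v_r,v_j$ in these columns. The
resulting relation holds in all columns because the rank is $r$. We obtain
$y_j\ne0$ of order at most $2cqd$ with $y_jv_j\in\sum_{i\le r}{\cal R}v_i$.

The product of the symbols of the $y_j$ is a nonzero form of degree at most
$2csqd$. It is therefore nonzero at some point
$(\lambda_1,\dots,\lambda_{c-1},1)$ with integers $\lambda_i$ in the stated
range. Write ${\cal R}={\cal R}'\langle\partial_c\rangle$, and let $\deg$ be
the degree in $\partial_c$ over ${\cal R}'$. It is additive on products. Each
$y_j$ has its leading coefficient in $Q\setminus\{0\}$, so we can divide by
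$y_j$ with remainder. Hence $v=\sum z_jv_j$ with $\deg z_j\le2cqd$ for $j>r$,
and then $\sum_{i\le r}z_iv_i$ has degree at most $2cqd+d$.

Fix $i\le r$. By Lemma \ref{kernel} and nonsingularity, there is a column $y$
of order at most $2cqd$ with $v_iy\ne0$ and $v_{i'}y=0$ for the other
$i'\le r$. Multiplying by $y$ gives $\deg(z_i\,v_iy)\le4cqd+d$, so
$\deg z_i\le5cqd$. This proves the first assertion. The second follows from the
Leibniz rule and $q(5cqd+d+1)\le7cq^2d$. \qed

For the rest of Sections 2 and 3, put
$$\Gamma=(7n\delta)^{2^{n-1}},\qquad
\eta=\Gamma\Bigl(\log\Gamma+\frac{\log H}{d}\Bigr).$$
Since $\log\Gamma\le2^{O(n)}\log\delta$ and $n\le2^{n-1}$, a suitable absolute
constant $C$ gives
\begin{equation}\label{convert}
O(\eta)\le(Cn\delta)^{2^{n-1}}\Lambda,\qquad
O(\Gamma\eta)\le(Cn\delta)^{2^n}\Lambda .
\end{equation}

\begin{proposition}\label{ode}
Let $M$ be a system of size $(\ell,d,H)$ and of finite rank, and let $u\in M$
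be the class of a standard basis vector $\epsilon$ of $D^\ell$. Then $Lu=0$ for
some nonzero $L\in{\cal B}:=\k[x_1,\dots,x_n]\langle\partial_n\rangle$ of total
degree at most $2\Gamma$ and height $O(\eta)$.
\end{proposition}

\pf We may assume that the $g_j$ are linearly independent over $\k$. Then
$s\le\ell\binom{d+2n}{2n}\le\Gamma^2$. Let $Q$ be the skew field of fractions
of ${\cal B}$. The commutators with $\partial_1,\dots,\partial_{n-1}$ extend to
commuting derivations of $Q$, and
$D\subset{\cal R}=Q\langle\partial_1,\dots,\partial_{n-1}\rangle$. As the rank
is finite, some nonzero element of ${\cal B}$ kills $u$. Thus
$\epsilon\in\sum{\cal R}g_j$.

Apply Lemma \ref{hermann} for $c=n-1,\dots,1$. If $q_i$ is the length of the
vectors after $i$ steps, then $q_0=\ell$ and $7nq_{i+1}d\le(7nq_id)^2$. Hence
$7nq_id\le(7n\delta)^{2^i}$. The product of these numbers for $i\le n-2$ is at
most $\Gamma$. So there are never more than $\Gamma^3$ generating vectors, and
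all the integers $\lambda$ are at most $\Gamma^4$.

Let $\vartheta_c$ be the derivation split off at step $c$. The $\vartheta_c$
form a basis of ${\bf Z}\partial_1+\cdots+{\bf Z}\partial_{n-1}$. In the change
of basis and in its inverse, the absolute values in each row add up to at most
$\Gamma^{5n}$. We conclude that $\epsilon$ is a left $Q$-linear combination of
vectors $\vartheta^\gamma g_j$ with $|\gamma|\le\Gamma$. In the left
${\cal B}$-basis of $D^\ell$ given by the monomials in $\vartheta$, these
vectors and $\epsilon$ involve at most $\Gamma/(7nd)$ coordinates altogether.
Each coordinate has total degree at most $d$.

Choose $Q$-independent vectors $v_1,\dots,v_r$ among these
$\vartheta^\gamma g_j$ whose span contains $\epsilon$. Then
$1\le r\le\Gamma/(7nd)$. Choose $r$ coordinates in which they form a
nonsingular matrix. The equation
\begin{equation}\label{rel}
L\epsilon=z_1v_1+\cdots+z_rv_r\qquad(L,z_i\in{\cal B})
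\end{equation}
holds as soon as it holds in these coordinates. Every nonzero solution has
$L\ne0$ and $Lu=0$. We look for $L,z_i$ of total degree at most
$t=4(n+1)rd\le2\Gamma$. This is a linear system over $\k$ with
$U=(r+1)\binom{t+n+1}{n+1}$ unknowns and at most
$$V=r\binom{t+d+n+1}{n+1}\le re^{1/(4r)}\binom{t+n+1}{n+1}
\le\Bigl(r+\frac12\Bigr)\binom{t+n+1}{n+1}$$
equations. Thus $U/(U-V)\le2(r+1)\le4r$.

To estimate the height of the equations, expand a product
$x^{\alpha'}\partial_n^e\vartheta^\gamma\cdot x^\alpha\partial^\beta$, with
$e+|\gamma|\le3\Gamma$ and $|\alpha|+|\beta|\le d$, into ordered monomials in
$x,\partial_n,\vartheta$. Each letter of $x^\alpha$ is either kept or
differentiated by one of the at most $3\Gamma$ derivations on its left. Each
letter of $\partial^\beta$ is rewritten in the new basis. Therefore the
coefficients are integers whose absolute values add up to at most
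$(1+3\Gamma^{5n+1})^d$. By (H1), each equation has height at most
$\log H+O(nd\log\Gamma)$. Since $\log U=O(n\log\Gamma)$, Lemma \ref{siegel}
gives a nonzero solution of (\ref{rel}) of height at most
$4r(\log H+O(nd\log\Gamma))=O(\eta)$. By (H1) this also bounds $h(L)$. \qed

\begin{theorem}\label{poly}
Every polynomial solution of a system of size $(\ell,d,H)$ and of finite rank
has degree at most $\exp\bigl((Cn\delta)^{2^{n-1}}\Lambda\bigr)$.
\end{theorem}

\pf More generally, let $y\in\C(x)$ be a nonzero component of a rational
solution, and let $L=\sum a_j\partial_n^j$ be the corresponding operator of
Proposition \ref{ode}. Let $\nu$ be the $x_n$-degree of the numerator of $y$
minus that of its denominator. Put $\mu=\max_j(\deg_{x_n}a_j-j)$, and let
$c_j\in\k[x_1,\dots,x_{n-1}]$ be the coefficient of $x_n^{j+\mu}$ in $a_j$. The
leading term of $Ly=0$ at $x_n=\infty$ gives $\sum c_j[\nu]_j=0$.

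Take the coefficient of a monomial that occurs in some $c_j$. It is a nonzero
polynomial in $\nu$, of height $O(\eta)$ by (H1). By (H3),
\begin{equation}\label{infinity}
|\nu|\le\exp(O(\eta)).
\end{equation}
The same argument applies to each variable, and (\ref{convert}) gives the
theorem. \qed

\section{Rational solutions by indicial polynomials}

Let $L=\sum_{j=0}^\rho a_j\partial_n^j$, with $a_\rho\ne0$, be as in
Proposition \ref{ode}. Let $f\in\C[x]$ be irreducible and involve $x_n$. Put
$$\mu=\min_j({\rm ord}_f\,a_j-j),\qquad
c_j=\frac{1}{(j+\mu)!}\frac{\partial^{j+\mu}a_j}{\partial x_n^{j+\mu}},\qquad
\chi(x,\nu)=\sum_jc_j(x)[\nu]_j,$$
where $c_j=0$ if $j+\mu<0$. If $j_0$ attains the minimum, then $f$ does not
divide $c_{j_0}$. We call $\nu\in\C$ an \emph{exponent} of $L$ along $f$ if $f$
divides $\chi(x,\nu)$.

Write $x'=(x_1,\dots,x_{n-1})$. Near a generic point, the hypersurface $f=0$ is
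a graph $x_n=\xi(x')$. In the coordinates $x'$ and $\tau=x_n-\xi(x')$, Taylor's
formula gives
\begin{equation}\label{local}
\tau^{-\mu}L=\chi\bigl(x',\xi(x'),\tau\partial_\tau\bigr)
+\tau L_1(x',\tau,\tau\partial_\tau),
\end{equation}
where $L_1$ is a polynomial in $\tau\partial_\tau$ with holomorphic
coefficients.

\begin{lemma}\label{exponent}
Every exponent of $L$ along $f$ is algebraic and has height $O(\Gamma\eta)$. If
$f$ does not divide $a_\rho$, the exponents are $0,\dots,\rho-1$.
\end{lemma}

\pf If $f$ does not divide $a_\rho$, then $\mu=-\rho$ and
$\chi=a_\rho[\nu]_\rho$. Suppose that $f$ divides $a_\rho$, and put
$t=2\Gamma$. Multiply the resultant of $f$ and $c_{j_0}$ with respect to $x_n$
by the leading coefficient of $a_\rho$ in $x_n$. The product is a nonzero
polynomial in $x'$ of degree at most $3t^2$, so it is nonzero at some
$p'\in\{0,\dots,3t^2\}^{n-1}$.

Then $f(p',x_n)$ is not constant. Let $p_n$ be one of its roots and put
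$p=(p',p_n)$. We have $c_{j_0}(p)\ne0$, and $p_n$ is a root of the nonzero
polynomial $a_\rho(p',x_n)$.

By (H1), substituting $p'$, taking divided derivatives, and expanding the
$[\nu]_j$ each add $O(t\log t)=O(\eta)$ to a height. Hence $h(p_n)=O(\eta)$ by
(H3). By (H1) and (H2), the nonzero polynomial $\chi(p,\nu)\in\k[\nu]$ has
height at most $t\,h(p_n)+O(\eta)=O(\Gamma\eta)$. Every exponent is a root of
it, so (H3) applies. \qed

\begin{theorem}\label{rat}
Let $M$ be a system of size $(\ell,d,H)$ and of finite rank.
\begin{enumerate}
\item Let $f\in\C[x]$ be irreducible and $f(p)=0$. Suppose that a component of
a local solution has the form $gf^\nu$ with $\nu\in\C$, where $g$ is
holomorphic at $p$ and $g(p)\ne0$. Then $\nu$ is algebraic and
$h(\nu)\le(Cn\delta)^{2^n}\Lambda$.
\item The pole orders and the degree of every rational solution are at most
$\exp\bigl((Cn\delta)^{2^n}\Lambda\bigr)$.
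\end{enumerate}
\end{theorem}

\pf For part 1, we may assume that $f$ involves $x_n$. Applying (\ref{local})
to $gf^\nu$ shows that $\chi(x,\nu)$ vanishes at the generic points of $f=0$
near $p$. Thus $\nu$ is an exponent, and we use Lemma \ref{exponent} and
(\ref{convert}).

For part 2, let $y$ be a component of a rational solution. An irreducible
factor of its denominator that involves $x_n$ gives a negative exponent. By
Lemma \ref{exponent}, this factor divides $a_\rho$, and its multiplicity is at
most $\exp(O(\Gamma\eta))$. Since $\deg a_\rho\le2\Gamma$, the denominator has
$x_n$-degree at most $\exp(O(\Gamma\eta))$. By (\ref{infinity}), so does the
numerator. The other variables are treated in the same way. \qed

Let $M$ now be holonomic, with associated sheaf ${\cal M}$, and let $u$ be the
class of a standard basis vector. The $b$-function for $f^su$ at a point $p$ is
the monic polynomial $b(s)$ of least degree such that
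$b(s)f^s\otimes u\in{\cal D}[s](f^{s+1}\otimes u)$ in the stalk at $p$ of
${\cal O}[f^{-1},s]f^s\otimes_{\cal O}{\cal M}$. It may be computed
analytically \cite[\S8]{O}, and it does not change when $f$ is multiplied by a
unit. The next theorem estimates the bound of \cite[Theorem 3.2]{OTT} itself.

\begin{theorem}\label{bfunction}
Let $M$ be holonomic of size $(\ell,d,H)$ and let $f\in\C[x]$ be irreducible.
Every root of the $b$-function for $f^su$ at a generic point of $f=0$ is
algebraic of height at most $(Cn\delta)^{2^n}\Lambda$.
\end{theorem}

\pf Assume that $f$ involves $x_n$, and replace $f$ by $\tau$ near a generic
point $p$. Let $J$ be the ideal of those $a\in{\cal O}_p[s]$ for which
$a\,\tau^s\otimes u\in{\cal D}[s](\tau^{s+1}\otimes u)$. For every section $v$
of ${\cal M}$,
$$\tau^s\otimes\tau\partial_\tau v=(\partial_\tau\tau-s-1)(\tau^s\otimes v).$$
Hence, modulo ${\cal D}[s](\tau^{s+1}\otimes u)$, we have
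$\tau^s\otimes(\tau\partial_\tau)^ju\equiv(-s-1)^j\tau^s\otimes u$ and
$\tau^s\otimes\tau L_1u\equiv0$. As $\tau$ acts invertibly on the tensor
product, (\ref{local}) gives $\chi(x',\xi,-s-1)\in J$.

Let $b(s)=(s-\sigma)b_1(s)$. Since
$\chi(x',\xi,-s-1)-\chi(x',\xi,-\sigma-1)$ is divisible by $s-\sigma$, we get
$b_1(s)\chi(x',\xi,-\sigma-1)\in J$. By minimality of $b$, the second factor is
not a unit, so it vanishes at $p$. This holds for generic $p$. Hence
$-\sigma-1$ is an exponent, and Lemma \ref{exponent} applies. \qed

\section{Large solutions by lifting}

We now show that Theorems \ref{poly} and \ref{rat} are sharp. A pole of order
$r$ produces the root $r-1$ of the $b$-function \cite[Theorem 3.1]{OTT}, so
Theorem \ref{bfunction} is then sharp as well.

\begin{theorem}\label{lower}
There is an absolute constant $C$ with the following property. Let $n\ge2$, and
assume that $\ell\ge n^C$ or $\log H\ge n^C\log d$. Then there are two
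holonomic systems of size $(\ell,d,H)$ with integer coefficients, each with a
one-dimensional space of rational solutions, such that:
\begin{enumerate}
\item the nonzero rational solutions of the first are polynomial, of degree at
least $\exp\bigl((n^{-C}\delta)^{2^{n-1}}\Lambda\bigr)$;
\item the nonzero rational solutions of the second have a pole of order at
least $\exp\bigl((n^{-C}\delta)^{2^n}\Lambda\bigr)$.
\end{enumerate}
\end{theorem}

Both systems are built from ordinary equations.

\begin{example}\label{base}\rm
Let $A,E$ be positive integers, $x=x_n$ and $\partial=\partial_n$. Consider
\begin{equation}\label{baseeq}
(x\partial-A)u=0\qquad\mbox{and}\qquad
\partial^E\bigl((x-A)\partial+x^E\bigr)u=0 .
\end{equation}
The first equation has the solution $x^A$. We claim that the rational solutions
of the second form a line, and that the nonzero ones have a pole of order
$A^E$.

The operator $L_0=(x-A)\partial+x^E$ kills
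$$\phi=(x-A)^{-A^E}\exp\Bigl(-\int_A^x\frac{t^E-A^E}{t-A}\,dt\Bigr).$$
Let $y$ be the polar part of $\phi$ at $A$. Then $L_0y=L_0(y-\phi)$ is a
rational function without finite poles, and it is $O(x^{E-1})$ at infinity.
Hence $\partial^EL_0y=0$.

Conversely, a rational solution can have a finite pole only at $A$. The leading
term of $L_0$ at $A$ shows that its order must be $A^E$. A nonzero polynomial
$g$ is not a solution, because $\deg L_0g\ge E$. This proves the claim.
\end{example}

\subsection{Lifts and patterns}

We regard a system as a list of equations in unknown functions. We freely
introduce new unknowns as names for expressions in the old ones. This changes
neither the module nor the polynomial and rational solutions, except that
components are added.

Let $\Sigma$ be a system over a Weyl algebra $D'$, and let $z$ be a new
variable or a tuple of new variables. A system $\Sigma^+$ over
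$D'\langle z,\partial_z\rangle$ is a \emph{lift} of $\Sigma$ if the following
hold.
\begin{enumerate}
\item $\partial_z$ acts locally nilpotently on the module of $\Sigma^+$.
\item There is a matrix $\Phi$ over $D'[z]$ such that, for every $D'$-module
$F$, the map $u\mapsto\Phi u$ is a bijection from the solutions of $\Sigma$ in
$F$ to the solutions of $\Sigma^+$ in $F[z]$.
\item Each component of $u$ is a nonzero constant multiple of the coefficient
of some monomial in $z$ in some component of $\Phi u$.
\end{enumerate}
Condition 1 holds if the module is generated by elements killed by powers of
each $\partial_z$.

\begin{lemma}\label{lift}
A lift of a holonomic system is holonomic. The map $\Phi$ is a bijection on
rational solutions and sends polynomial solutions to polynomial solutions. It
does not decrease the degree of a polynomial solution or the largest pole order
of a rational solution.
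\end{lemma}

\pf By condition 1 and Taylor's formula, the module $M^+$ of $\Sigma^+$ equals
$F[z]$, where $F=\ker\partial_z$. Its generators form a solution of $\Sigma^+$,
so they equal $\Phi u$ for a solution $u$ of $\Sigma$ in $F$. The module
$F'=\sum D'u_j$ is a quotient of the module of $\Sigma$. Hence $M^+=F'[z]$ is
holonomic.

By condition 1, a rational solution of $\Sigma^+$ is polynomial in $z$. The
other assertions now follow from conditions 2 and 3, with $F$ the field of
rational functions in the old variables. \qed

Put $\kappa=2n$. A \emph{pattern} in the variables $x_c,\dots,x_n$ is a finite
list of equations of two kinds. A \emph{short} equation is a sum of terms
$\pm\omega u$, where $u$ is an unknown and $\omega$ is a word in the letters
$x_i,\partial_i$. A \emph{long} equation has the form $v=Tu$, where $u,v$ are
unknowns and $T$ is one of the \emph{symbols} ${\sf A},X_i,\Delta_i$
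$(c\le i\le n)$. We require that ${\sf A}$ occurs exactly once and every other
symbol at most $\kappa$ times.

The \emph{length} of a pattern is the total number of occurrences of letters,
symbols and unknowns. For a pattern $\Sigma$, let $\Sigma(E,A)$ be the system
obtained by substituting
$${\sf A}=A,\qquad X_i=x_i^E,\qquad\Delta_i=\partial_i^E .$$
An equation containing several symbols is put into this form by naming the
argument and the value of each occurrence of a symbol. In this way each
equation in (\ref{baseeq}) is $\Sigma_n(E,A)$ for a pattern $\Sigma_n$ in
$x_n$ of bounded length.

\begin{algorithm}\label{step}\rm (Lifting a pattern)

\noindent{\sc Input}: a pattern $\Sigma$ in $x_{c+1},\dots,x_n$, where $c\ge1$.

\noindent{\sc Output}: a pattern $\Sigma^+$ in $x_c,\dots,x_n$. For all
positive integers $A,B$, the system $\Sigma^+(\kappa B,A)$ is a lift of
$\Sigma(\kappa B^2,A')$ for an integer $A'\ge\bigl(A\,(\kappa B)!\bigr)^B$.

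\begin{enumerate}
\item Put $z=x_c$. Keep the short equations of $\Sigma$, and add
$\partial_zu=0$ for every unknown $u$ of $\Sigma$.
\item For each symbol $T$ occurring in $\Sigma$, let $v_j=Tu_j$
$(j=0,1,\dots)$ be its long equations. Take a new unknown $w$, and replace
these equations by
$$\Delta_cw=0,\qquad
(1-z^\kappa T')w=\sum_jz^ju_j-X_c\Bigl(\sum_jz^jv_j\Bigr).$$
Here $T'=T$ if $T\ne{\sf A}$, and $T'={\sf A}\Delta_cX_c$ if $T={\sf A}$.
\end{enumerate}
\end{algorithm}

\pf At most $\kappa-1$ distinct symbols occur in $\Sigma$. Each of them occurs
once in $\Sigma^+$, while $X_c$ and $\Delta_c$ occur at most $\kappa$ times. So
$\Sigma^+$ is a pattern.

Put $E=\kappa B$ and consider solutions in $F[z]$. The old unknowns lie in $F$,
and each $w$ has degree less than $E$ in $z$. Each $T'$ preserves every $Fz^i$,
and $j<\kappa$. So the coefficients of $z^i$ with $i<E$ in the last equation
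say that
$$w=\sum_{i<B}(z^\kappa T')^i\sum_jz^ju_j .$$
The remaining coefficients say that $z^{E+j}v_j=(z^\kappa T')^Bz^ju_j$. For
$T=X_i$ or $\Delta_i$, this is $v_j=x_i^{EB}u_j$ or $v_j=\partial_i^{EB}u_j$.
For $T={\sf A}$, it is $v_0=A'u_0$ with
$$A'=\prod_{i<B}A\,\frac{(\kappa i+E)!}{(\kappa i)!}\ge(A\,E!)^B .$$
The three conditions for a lift follow. \qed

Starting from either pattern $\Sigma_n$, define $\Sigma_c=\Sigma_{c+1}^+$ for
$c=n-1,\dots,1$. Each step adds $O(n)$ unknowns and increases the length by
$O(n^3)$. So every $\Sigma_c$ has length $O(n^4)$.

In any one of these patterns, make a fresh copy of the unknown in each term,
and name every partial product in every word. The pattern then takes the
\emph{reduced form}
\begin{equation}\label{reduced}
\sum_{j=1}^k(p_{ij}+q_{ij}U_j)u_j=0\qquad(i=1,2,\dots),
\end{equation}
with $2\le k=O(n^4)$. Here each $p_{ij}$ is $0$, $\pm1$ or a letter with a
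sign, and $q_{ij}\in\{0,1\}$. We have $U_1={\sf A}$, and the other $U_j$ are
symbols $X$ or $\Delta$. An unknown to which no symbol is applied is given
$U_j=X_n$ and $q_{ij}=0$. We number the unknowns so that all the $X$ precede
all the $\Delta$.

\subsection{Lifting to one unknown}

To obtain ideals, the last lift has to pack all unknowns into one. Doing so
with projections of degree $m$ in $z\partial_z$ creates coefficients of size
about $m!$. The following construction keeps the coefficients polynomial in
$m$.

\begin{proposition}\label{scalar}
Let $\Sigma$ be a pattern in $x_2,\dots,x_n$ in the form (\ref{reduced}), and
let $m\ge k$ and $H_0\ge1$ be integers. For some integer $A\ge(H_0\,m!)^m$, the
system $\Sigma(m^2,A)$ has a lift in $x_1,\dots,x_n$ with one unknown, whose
operators have degree at most $k^{O(1)}m$ and integer coefficients of absolute
value at most $H_0\,m^{k^{O(1)}}$.
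\end{proposition}

\pf Put $z=x_1$, $\theta=z\partial_z$ and $T_1=H_0z^m\partial_z^m$. For $j>1$,
put $T_j=x_i^m$ if $U_j=X_i$, and $T_j=\partial_i^m$ if $U_j=\Delta_i$. Define
$$W_j=1-z^kT_j,\qquad\alpha_j=2jkm+j,\qquad\beta_j=\alpha_j+km
\qquad(1\le j\le k),$$
and $\beta_0=0$. The $2k$ intervals of integers $[\alpha_j,\alpha_j+k^2)$ and
$[\beta_j,\beta_j+k^2)$ are disjoint, because $m\ge k$. Let $S$ be their union
and $N=\max S$. Put $S_k=\emptyset$ and
$$S_j=\{\alpha_{j+1}\}\cup\{s\in S:s\ge\beta_{j+1}\}\quad(0\le j<k),\qquad
\pi_s=z^{N-s}\prod_{s'\in S\setminus\{s\}}\frac{\theta-s'}{s-s'} .$$
Let $w$ be the single unknown, and abbreviate $w_j=W_{j+1}\cdots W_kw$, so that
$w_k=w$. The system consists of the equations
\begin{align}
\partial_z^{\beta_j}\prod_{s\in S_j}(\theta-s)\,w_j&=0\qquad(0\le j\le k),
\label{support}\\
\sum_{j=1}^k(p_{ij}\pi_{\alpha_j}-q_{ij}\pi_{\beta_j})\,w_0&=0
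\qquad(i=1,2,\dots).\label{link}
\end{align}
For $j=k$, equation (\ref{support}) is $\partial_z^{\beta_k}w=0$. This gives
condition 1 for a lift.

We first solve (\ref{support}) in $F[z]$. The equation with index $j$ says that
every exponent at least $\beta_j$ which occurs in $w_j$ lies in $S_j$. Each
$T_j$ preserves every $Fz^i$, so $W_j$ is invertible on $F[[z]]$. Given
$u_1,\dots,u_k\in F$, put $G_0=0$, and let $G_j$ be the part of degree less
than $\beta_j$ of
$$W_j^{-1}(G_{j-1}+u_jz^{\alpha_j}).$$
We claim that the solutions of (\ref{support}) are exactly the elements $G_k$.

Let $w$ be a solution, and let $u_j$ be the coefficient of $z^{\alpha_j}$ in
$w_{j-1}$. Suppose that $w_{j-1}\equiv G_{j-1}$ modulo $z^{\beta_{j-1}}$, which
is trivial for $j=1$. The equation with index $j-1$ gives
$w_{j-1}\equiv G_{j-1}+u_jz^{\alpha_j}$ modulo $z^{\beta_j}$. Hence
$w_j\equiv G_j$ modulo $z^{\beta_j}$. By induction and the equation with index
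$k$, we get $w=G_k$.

Conversely, let $w=G_k$ for arbitrary $u_j\in F$. We have
$W_jG_j=G_{j-1}+u_jz^{\alpha_j}+r_j$, where the exponents of $r_j$ lie in
$[\beta_j,\beta_j+k)$. Descending induction gives
\begin{equation}\label{expand}
w_j=G_j+\sum_{i>j}W_{j+1}\cdots W_{i-1}(u_iz^{\alpha_i}+r_i).
\end{equation}
There are at most $k-1$ factors $W$ in each term, and none when $i=j+1$. Each
factor raises an exponent by $0$ or $k$. So all exponents in the sum lie in
$S_j$. This proves the claim.

Next we identify (\ref{link}). The exponents of $G_{j-1}$ are congruent to
$1,\dots,j-1$ modulo $k$. So the part of $G_j$ with exponents congruent to $j$
is $\sum_{i<m}(z^kT_j)^iu_jz^{\alpha_j}$. Its lowest term survives in $G_k$.
Thus $u_j$ is the coefficient of $z^{\alpha_j}$ in $w$, which gives condition 3
and the injectivity of $u\mapsto G_k$. Also, the term of degree $\beta_j$ of
$r_j$ is
$$-(z^kT_j)^mu_jz^{\alpha_j}=-z^{\beta_j}U_ju_j ,$$
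where $U_j$ takes its value in $\Sigma(m^2,A)$ with
$$A=\prod_{i<m}H_0\,[\alpha_1+ki]_m\ge(H_0\,m!)^m .$$
By (\ref{expand}) and the disjointness of the intervals, the coefficients of
$z^{\alpha_j}$ and $z^{\beta_j}$ in $w_0$ are $u_j$ and $-U_ju_j$. All
exponents of $w_0$ lie in $S$, so $\pi_sw_0$ is $z^N$ times the coefficient of
$z^s$ in $w_0$. Therefore (\ref{link}) is $z^N$ times (\ref{reduced}). This
proves condition 2.

It remains to estimate the operators. We have $|S|=2k^3$ and $N=O(k^2m)$. Clear
denominators and expand. Each operator becomes a sum of at most $2^{k^{O(1)}}$
words of length at most $k^{O(1)}m$, with integer coefficients bounded by
$H_0m^{k^{O(1)}}$. In each word, mark the letters that come from the factors
$\theta$, $p_{ij}$ and $z^k$. There are at most $k^{O(1)}$ of them.

The unmarked letters form a word $z^aT_{i_1}\cdots T_{i_e}$ or
$\partial_z^aT_{i_1}\cdots T_{i_e}$, up to the factor $H_0$. Here
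$i_1<\cdots<i_e$, and $T_1$ does not occur in the second case. By the numbering
of the unknowns, no unmarked $\partial_i$ precedes an unmarked $x_i$.

The normal form of a word is a sum of monomials, one for each set of disjoint
pairs consisting of a letter $\partial_i$ and a later letter $x_i$. Every such
pair contains a marked letter. So there are at most $m^{k^{O(1)}}$ such sets,
and the bound on the coefficients follows. \qed

\subsection{The lower bounds}

\noindent\textbf{Proof of Theorem \ref{lower}}: Unused unknowns can be set
equal to zero, so it is enough to use at most $\ell$ unknowns.

Suppose first that $\delta\le n^{C/2}$. Since $\Lambda\le\delta\log H$, both
asserted bounds are at most $H$. The ideals generated by
$x_1\partial_1\mp H$ and $\partial_2,\dots,\partial_n$ then suffice.

Now let $\delta>n^{C/2}$, with $C$ large. Let $k=O(n^4)$ bound the number of
unknowns in the reduced forms of $\Sigma_1$ and $\Sigma_2$. We construct a
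system of size $(\ell,d,H)$ which lifts $\Sigma_2(\kappa B_2,A_2)$, where
$B_2,A_2$ are positive integers with
\begin{equation}\label{start}
B_2\ge n^{-O(1)}\delta^2,\qquad\log A_2\ge n^{-O(1)}\delta^2\Lambda .
\end{equation}
The implied constants do not depend on $C$. We use $m!\ge m^{m/2}$.

If $\ell\ge2k\kappa$, put $t=\lfloor\ell/(k\kappa)\rfloor-1$, so that
$t\ge\ell/(3k\kappa)$. Take $\Sigma_1(\kappa td,H^{\kappa t})$ in reduced form.
Each $U_j$ is the $\kappa t$-th power of $H$, of some $x_i^d$, or of some
$\partial_i^d$. Naming the successive powers applied to $u_j$ gives a system
with at most $k(\kappa t+1)\le\ell$ unknowns, degree at most $d$, and
coefficients bounded by $H$. By Algorithm \ref{step}, we have $B_2=(td)^2$ and
$$\log A_2\ge\kappa(td)^2\Bigl(\frac{\log H}{d}+\frac12\log(\kappa td)\Bigr).$$
This gives (\ref{start}).

If $\ell<2k\kappa$, then $d>n^{C/2-O(1)}$, and the hypothesis gives
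$\log H\ge n^C\log d$. Apply Proposition \ref{scalar} to $\Sigma_2$ with
$H_0=\lfloor\sqrt H\rfloor$. Take for $m$ the largest multiple of $\kappa$ for
which the degree bound of that proposition is at most $d$. Then
$m\ge n^{-O(1)}d\ge k$, and the coefficients are at most
$H_0d^{\,n^{O(1)}}\le H$. We have $B_2=m^2/\kappa$ and
$\log A_2\ge m(\log H_0+\frac m2\log m)$. This again gives (\ref{start}).

By Algorithm \ref{step}, for $2\le c<n$ the system $\Sigma_c(\kappa B_c,A_c)$
lifts $\Sigma_{c+1}(\kappa B_{c+1},A_{c+1})$, where $B_{c+1}=B_c^2$ and
$\log A_{c+1}\ge B_c\log A_c$. Hence
$$B_n=B_2^{2^{n-2}}\ge(n^{-C}\delta)^{2^{n-1}},\qquad
\log A_n\ge B_2^{2^{n-2}-1}\log A_2\ge(n^{-C}\delta)^{2^{n-1}}\Lambda .$$
By Example \ref{base} and Lemma \ref{lift}, our system is holonomic and its
rational solutions form a line. For the first choice of $\Sigma_n$, this line
is spanned by a polynomial solution of degree at least $A_n$. For the second,
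it is spanned by a solution with a pole of order at least $A_n^{\kappa B_n}$.
\qed

This completes the proof of (\ref{main}). The triply exponential growth in $n$
already occurs for ideals of bounded degree and height.

\begin{corollary}
There is an absolute constant $d_0$ such that, for $\ell=1$ and fixed
$d,H\ge d_0$, both $\log_2\log\log P$ and $\log_2\log\log R$ are asymptotic to
$n$ as $n\to\infty$.
\end{corollary}

\pf The upper estimate is Theorem \ref{rat}. For the lower one, fix an integer
$e>2C$. Let $z$ consist of $\lfloor\sqrt n\rfloor$ of the variables, and let
$n'$ be the number of the others. For large $n$ there are at least $n^C$
monomials $z^\gamma$ of degree $e$. Theorem \ref{lower} with $d=H=2$ gives a
system in $n'$ variables, with unknowns $u_\gamma$, which has a polynomial
solution of degree at least $\exp(2^{2^{n'-1}})$.

Substitute $u_\gamma=\partial_z^\gamma w$. Add the equations
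$\partial_z^\gamma w=0$ for $|\gamma|=e+1$, and
$(\sum z_i\partial_{z_i}-e)w=0$. The result is a lift, with
$w=\sum u_\gamma z^\gamma/\gamma!$. Its degree and its coefficients are at most
$d_0=e+2$. \qed

\begin{remark}\label{words}\rm
The restriction on $\ell$ and $H$ in Theorem \ref{lower} is tied to measuring
operators in normal order. Fix $n\ge2$, and allow the entries of the $g_j$ to be
integer combinations of arbitrary words of length at most $d$, with
coefficients bounded by $H$. Then $\log P\asymp\delta^{2^{n-1}}\Lambda$ and
$\log R\asymp\delta^{2^n}\Lambda$ for all $\ell,d,H$, with constants depending
only on $n$.

Indeed, normal ordering multiplies $H$ by at most $((2n+1)(d+1))^d$, so the
upper bounds persist. For the lower bounds, we may assume that $\ell<n^C$, that
$H<d^{n^C}$, and that $d$ is large. Take the systems of size
$(\ell,\lfloor d/2\rfloor,\lceil d^{n^C}\rceil)$ from Theorem \ref{lower}. Write
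each coefficient $\pm a$ as $\pm$ a sum of $a$ distinct products of
$\lceil n^C\log_2d\rceil$ factors, each factor being
$\partial_1x_1-x_1\partial_1$ or $\partial_2x_2-x_2\partial_2$. After
expansion, the words are distinct, have length at most $d$, and have
coefficients $\pm1$.

For ideals in normal order with bounded coefficients, the order of growth in
$d$ remains open.
\end{remark}

\end{document}
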